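\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ess}{\mathrm{ess}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Random walks computing the bottom of the spectrum of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the amount by which a Riemannian covering raises the bottom of the spectrum of a Schr\"odinger operator, counted up to the essential spectrum on the base, is determined within a factor $1\pm\ve$ by the spectral radius of a random walk whose law does not depend on the covering. We also obtain asymptotics with optimal error term, and an exact formula which characterizes the coverings preserving the bottom of the spectrum over an arbitrary base.
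\end{abstract}

\section{Introduction}

A Riemannian covering is determined by its base and by the action of the fundamental group of the base on a fiber. One would like to read off spectral invariants of the covering space from this action. In this paper, we do so for the bottom of the spectrum.

Fix a Schr\"odinger operator $S_1=\Delta+V$ on a Riemannian manifold $M_1$, and set $\Gamma:=\pi_1(M_1)$. For a Riemannian covering $p\colon M_2\to M_1$, let $S_2$ be the lift of $S_1$ and
\[
\delta(p):=\lambda_0(S_2)-\lambda_0(S_1)\ge0 .
\]
The relation between the vanishing of $\delta(p)$ and the amenability of $p$ was discovered by Brooks \cite{Br1,Br2}. Amenable coverings always satisfy $\delta(p)=0$, by \cite{BMP1}. After partial results in \cite{Br2,RT,BMP2}, Polymerakis \cite[Theorem 1.2]{P1} proved the converse under the sole assumption that $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$. His theorem was extended to orbifolds in \cite{BP2}, and to certain towers of coverings, by means of relative amenability, in \cite{P2}. Ballmann and Polymerakis \cite[Question 1.5]{BP1} asked for a replacement of the assumption, preferably one leading to a necessary and sufficient condition.

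These theorems decide whether $\delta(p)$ vanishes, but do not give its size. Over a closed manifold, low eigenvalues of coverings can be estimated by combinatorial quantities, up to constants depending on the base, as shown by Brooks \cite{Br3} and Sunada \cite{Su}. Over a non-compact base, estimates for $\delta(p)$ were obtained by Tapie \cite{Ta} and by Roblin and Tapie \cite{RT}, for normal coverings with finitely generated deck group and a special fundamental domain. Our main result determines $\delta(p)$, up to the essential spectrum of $S_1$, with arbitrarily small relative error and for all coverings at once.

For a symmetric measure $\mu$ on $\Gamma$, consider the operator $A_\mu v(x):=\sum_g\mu(g)v(xg)$ on the square-summable functions on a fiber of $p$, and denote its norm by $\rho(\mu,p)\in[0,\infty]$. If $\mu$ is a probability measure, this is the spectral radius of the $\mu$-random walk on the fiber. With $\lambda_0^{\ess}(S_1):=\inf\sigma_{\ess}(S_1)$, set
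\[
\bar\delta(p):=\min\{\lambda_0(S_2),\lambda_0^{\ess}(S_1)\}-\lambda_0(S_1).
\]

\begin{theorem}\label{main}
Let $S_1$ be a Schr\"odinger operator on $M_1$ and $\ve>0$. There exist a symmetric probability measure $\mu$ on $\Gamma$ and $\tau>0$, such that every Riemannian covering $p\colon M_2\to M_1$ satisfies
\[
(1-\ve)\,\bar\delta(p)\le-\frac1\tau\ln\rho(\mu,p)\le(1+\ve)\,\bar\delta(p).
\]
If $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$, then $\mu$ can be chosen with support $\Gamma$.
\end{theorem}

By Kesten's criterion, a probability measure of full support has $\rho(\mu,p)=1$ precisely when $p$ is amenable. Thus \cite[Theorem 1.2]{P1} is the statement that the terms above vanish simultaneously. As in \cite{P1}, the manifolds may be non-complete or have boundary, $\Gamma$ need not be finitely generated, and $p$ need not be normal. We have $\bar\delta=\delta$ if $M_1$ is compact, and for the Laplacian on a geometrically finite hyperbolic manifold (cf.\ \cite[Section 1]{BMP2}). The factors $1\pm\ve$ seem to be new even for closed manifolds, where we show that $\mu$ may also be taken finitely supported.

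Theorem \ref{main} carries no information if $\lambda_0(S_1)\in\sigma_{\ess}(S_1)$. The next result covers this case too, using a one-parameter family of measures, which may take the value $\infty$.

\begin{theorem}\label{exact}
For any Schr\"odinger operator $S_1$ on $M_1$, there exist finite symmetric measures $\nu_n$ on $\Gamma$, such that the measures $\mu_s:=\sum_{n\ge1}e^{sn}\nu_n$ have the following properties, for every Riemannian covering $p\colon M_2\to M_1$.
\begin{enumerate}
\item[(i)] $\delta(p)=\max\{s\in\R:\rho(\mu_s,p)\le1\}$.
\item[(ii)] $\delta(p)>0$ if and only if $p$ is non-amenable and $\mu_s(p_*\pi_1(M_2))<\infty$ for some $s>0$.
\item[(iii)] $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$ if and only if $\mu_s(\pi_1(M_1))<\infty$ for some $s>0$.
\end{enumerate}
\end{theorem}

This gives one answer to \cite[Question 1.5]{BP1}. The assumption of \cite{P1} is the convergence of a series over $\pi_1(M_1)$, and summing only over $\pi_1(M_2)$ turns the conclusion into an equivalence.

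Near $\lambda_0(S_1)$, we describe the whole spectrum of $S_2$. For a symmetric measure $\xi$ of finite total mass $|\xi|$, let $L_\xi:=|\xi|-A_\xi$ be the associated discrete Laplacian on the fiber. Set $\omega(s):=s^2\ln(2+1/s)$ and $\omega(0):=0$.

\begin{theorem}\label{low}
Assume that $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$. There exist a finite symmetric measure $\xi$ with support $\Gamma$ and $C>0$, such that the following holds for every Riemannian covering $p\colon M_2\to M_1$. If $s$ lies in the spectrum of one of the operators $S_2-\lambda_0(S_1)$ and $L_\xi$, then its distance to the spectrum of the other is at most $C\omega(s)$. In particular,
\[
|\delta(p)-\lambda_0(L_\xi)|\le C\omega(\delta(p)).
\]
\end{theorem}

We show by examples that these statements are optimal. In Theorem \ref{main}, one cannot in general take $\ve=0$, replace $\bar\delta$ by $\delta$, or choose $\mu$ finitely supported. In Theorem \ref{low}, the error cannot in general be made $o(\omega)$ by any choice of $\xi$.

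The proofs rest on an equivariant version of the splitting of a positive kernel by a minorant, which comes from the theory of Markov chains \cite{Nu} (see \cite{CKO} for its Birman--Schwinger form in rank one). The idea of replacing Brownian motion on a covering space by a random walk on a fiber goes back to Furstenberg and to Lyons and Sullivan \cite{LS}; symmetric walks were obtained in \cite{BL}. The main task here is to make the estimates uniform in the covering.

Section \ref{prelim} contains preliminaries. We prove Theorems \ref{exact}, \ref{low} and \ref{main} in Sections \ref{secexact}, \ref{seclow} and \ref{secmain}, respectively. Section \ref{secclosed} deals with closed manifolds, and Section \ref{secex} with the examples.

\section{Preliminaries}\label{prelim}

If a bounded self-adjoint operator $T$ on an $L^2$-space preserves non-negative functions, then $|\la Tf,f\ra|\le\la T|f|,|f|\ra$. Hence
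\[
\|T\|=\max\sigma(T)=\sup\{\la Tf,f\ra: f\ge0,\ \|f\|=1\},
\]
which we use without further mention. Inequalities between operators are meant in the sense of quadratic forms. The letter $C$ stands for positive constants that do not depend on the covering.

\subsection{Schr\"odinger operators}

All manifolds are connected and may have smooth boundary. A \emph{Schr\"odinger operator} $S=\Delta+V$ on $M$ has a smooth potential which is bounded from below. We identify $S$ with the self-adjoint operator of the closure of the form $\int_M(\|\grad f\|^2+Vf^2)$ on $C_c^\infty(M)$. This imposes the Neumann condition on $\partial M$; the Dirichlet condition is obtained by passing to the interior.

Until the end of Section \ref{secclosed}, we add a constant to $V$ so that $\lambda_0(S_1)=0$, and write $\gamma:=\lambda_0^{\ess}(S_1)\in[0,\infty]$. A test function supported in a small ball of $M_1$ can be transplanted to any covering space. Therefore, there exists $b>0$ with $\delta(p)\le b$ for all $p$.

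Let $\tilde M$ be the universal covering space of $M_1$, and write $M_2=H\backslash\tilde M$, with $H=p_*\pi_1(M_2)$. The fiber of $p$ is identified with $X:=H\backslash\Gamma$. An \emph{invariant kernel} is a measurable function $\kappa\ge0$ on $\tilde M\times\tilde M$ with $\kappa(gx,gy)=\kappa(x,y)$ for all $g\in\Gamma$. It \emph{induces} on $M_2$ the operator
\[
Tf(Hx):=\int_{\tilde M}\kappa(x,y)f(Hy)\,dy,
\]
whose kernel is $\sum_{h\in H}\kappa(x,hy)$. This construction respects sums and compositions, and the norm of $T$ on $L^2(M_2)$ is monotone in $\kappa$. The next lemma uses the pushdown of \cite{BMP1}.

\begin{lemma}\label{push}
The norm of the operator induced by $\kappa$ on $M_2$ is at most the norm of the operator induced on $M_1$.
\end{lemma}

\begin{proof}
To a non-negative $f\in L^2(M_2)$ assign $F\colon\tilde M\to\ell^2(X)$, given by $F(x)(Hg):=f(Hgx)$. The function $\|F(\cdot)\|$ descends to $M_1$, where its $L^2$-norm is $\|f\|$. The map assigned to $Tf$ is $x\mapsto\int\kappa(x,y)F(y)\,dy$, and its pointwise norm is at most $\int\kappa(x,y)\|F(y)\|\,dy$.
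\end{proof}

For any Schr\"odinger operator $S$, the operator $e^{-S}$ has a continuous, positive and symmetric kernel. Let $k$ be this kernel for the lift of $S_1$ to $\tilde M$. It is invariant and induces $P:=e^{-S_2}$ on $M_2$. This is a standard consequence of the Feynman--Kac formula, because Brownian motion on $M_2$ (reflected at the boundary, and killed on leaving every compact set) is the projection of that on $\tilde M$. Note that $\|P\|=e^{-\delta(p)}$.

\subsection{Random walks and amenable coverings}

Consider the unitary representation $R_gv(x):=v(xg)$ of $\Gamma$ on $\ell^2(X)$. A measure $\mu$ is \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$. We have $A_\mu=\sum_g\mu(g)R_g$ and $A_{\mu*\mu'}=A_\mu A_{\mu'}$. The norm $\rho(\mu,p)$ is monotone and subadditive in $\mu$, is continuous along increasing sequences of measures, and satisfies $\mu(H)\le\rho(\mu,p)\le|\mu|$. For a finite symmetric $\mu$,
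\begin{equation}\label{form}
\la L_\mu v,v\ra=\frac12\sum_g\mu(g)\|v-R_gv\|^2
\quad\text{and}\quad
\lambda_0(L_\mu)=|\mu|-\rho(\mu,p).
\end{equation}
Thus $L_\mu$ is additive and monotone in $\mu$, and $0\le L_\mu\le2|\mu|$. The triangle inequality gives
\begin{equation}\label{chain}
\|v-R_{g_1\cdots g_j}v\|^2\le j\sum_{i=1}^j\|v-R_{g_i}v\|^2 .
\end{equation}

The covering is \emph{amenable} if $\ell^\infty(X)$ carries a $\Gamma$-invariant mean or, equivalently, if there are unit vectors $v_n\in\ell^2(X)$ with $\|v_n-R_gv_n\|\to0$ for all $g$. In view of \eqref{form}, this yields the following well-known version of Kesten's criterion \cite{Ke}.

\begin{proposition}\label{kesten}
If $p$ is amenable, then $\rho(\mu,p)=|\mu|$ for every symmetric measure $\mu$. If $p$ is non-amenable, then $\rho(\mu,p)<|\mu|$ for every finite symmetric measure $\mu$ with support $\Gamma$.
\end{proposition}

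\section{Splitting the heat kernel}\label{secexact}

In this section, we construct the measures $\nu_n$ and prove Theorem \ref{exact}. Choose a small ball $B\subset\tilde M$ with pairwise disjoint translates, and a non-zero $u\in C_c(B)$ with $u\ge0$ and $u(x)u(y)\le k(x,y)/2$ for all $x,y$. Set $u_g:=u\circ g^{-1}$ and
\[
q(x,y):=k(x,y)-\sum_{g\in\Gamma}u_g(x)u_g(y).
\]
This is a symmetric invariant kernel with $k/2\le q\le k$. Let $\tilde Q$, $Q$ and $Q_1$ be the operators it induces on $\tilde M$, $M_2$ and $M_1$, and let $P_1:=e^{-S_1}$. Define the bounded operator
\[
U\colon\ell^2(X)\to L^2(M_2),\qquad Uv(Hx):=\sum_{g\in\Gamma}v(Hg)u_g(x).
\]
Its adjoint is $U^*f(Hg)=\int_{\tilde M}u_g(y)f(Hy)\,dy$. It follows that
\[
P=Q+UU^*,\qquad \|Q\|\le\|P\|,\qquad \|U\|^2\le\|P\|.
\]
For $n\ge1$, put $\nu_n(g):=\la u,\tilde Q^{n-1}u_g\ra$. These measures are symmetric, do not depend on $p$, and have support $\Gamma$ for $n\ge2$. Since $\la u_g,\tilde Q^{n-1}u_{g'}\ra=\nu_n(g^{-1}g')$, we have
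\begin{equation}\label{Anu}
A_{\nu_n}=U^*Q^{n-1}U .
\end{equation}
For the identity covering, this gives $|\nu_n|\le\|Q_1\|^{n-1}$. Let $\mu_s:=\sum_ne^{sn}\nu_n$.

\begin{lemma}\label{BS}
Assume that $z:=e^{-s}>\|Q\|$, and set $T:=(z-Q)^{-1/2}U$. Then
\[
A_{\mu_s}=U^*(z-Q)^{-1}U=T^*T
\quad\text{and}\quad
z-P=(z-Q)^{1/2}(1-TT^*)(z-Q)^{1/2}.
\]
In particular, $s\le\delta(p)$ if and only if $\rho(\mu_s,p)\le1$, and $s\in\sigma(S_2)$ if and only if $1\in\sigma(A_{\mu_s})$.
\end{lemma}

\begin{proof}
The first identity follows by summing \eqref{Anu}, and the second from $P=Q+UU^*$. It remains to recall that $TT^*$ and $T^*T$ have the same non-zero spectrum.
\end{proof}

\begin{lemma}\label{normQ}
If $\mu_s(H)<\infty$, then $\|Q\|\le e^{-s}$.
\end{lemma}

\begin{proof}
Let $w$ be the image under $U$ of the characteristic function of the point $H\in X$. By \eqref{Anu},
\[
\|Q^nw\|^2=\nu_{2n+1}(H)\le\mu_s(H)e^{-(2n+1)s}.
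\]
If $|f|$ is bounded by a multiple of $Qw$, then $\|Q^nf\|=O(e^{-sn})$, so the spectral measure of $f$ with respect to $Q$ is supported in $[-e^{-s},e^{-s}]$. Such functions $f$ are dense in $L^2(M_2)$, since $Qw$ is positive everywhere.
\end{proof}

\begin{lemma}\label{gap}
We have $\|Q_1\|<1$ if and only if $0\notin\sigma_{\ess}(S_1)$.
\end{lemma}

\begin{proof}
Since $P_1-Q_1$ has rank one, $0\in\sigma_{\ess}(S_1)$ is equivalent to $1\in\sigma_{\ess}(Q_1)$. As $\|Q_1\|\le1$, it suffices to show that $1$ is not an eigenvalue of $Q_1$. If $f$ were a unit eigenfunction, then $|f|$ would also maximize the form of $Q_1$, so $|f|=Q_1|f|$ would be positive. Then $\la P_1|f|,|f|\ra=1+\|U^*|f|\|^2>1$, contrary to $\|P_1\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
(i) If $s<\delta(p)$, then $e^{-s}>\|P\|\ge\|Q\|$, and Lemma \ref{BS} gives $\rho(\mu_s,p)\le1$. By monotone convergence, this also holds for $s=\delta(p)$. Conversely, assume that $\rho(\mu_s,p)\le1$. Then $\mu_s(H)\le1$, and hence $\|Q\|\le e^{-s}$, by Lemma \ref{normQ}. So Lemma \ref{BS} applies to every $s'<s$ and yields $s'\le\delta(p)$. Therefore $s\le\delta(p)$.

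(ii) If $p$ is amenable, then $\rho(\mu_s,p)=|\mu_s|=\rho(\mu_s,\id)$ for all $s$, and (i) gives $\delta(p)=0$. If $s:=\delta(p)>0$, then $\mu_s(H)\le1$, again by (i). Conversely, let $p$ be non-amenable and $\mu_s(H)<\infty$ for some $s>0$. From (i) for the identity covering, $|\mu_0|\le1$, so $\rho(\mu_0,p)<1$ by Proposition \ref{kesten}. Lemma \ref{normQ} gives $\|Q\|<1$, and by Lemma \ref{BS}, $\rho(\mu_{s'},p)$ is continuous at $s'=0$. Now (i) shows that $\delta(p)>0$.

(iii) By Lemma \ref{normQ} and $|\nu_n|\le\|Q_1\|^{n-1}$, we have $|\mu_s|<\infty$ for some $s>0$ if and only if $\|Q_1\|<1$. Lemma \ref{gap} completes the proof.
\end{proof}

\section{The spectrum near the bottom}\label{seclow}

The aim of this section is to prove Theorem \ref{low}, so we assume that $\gamma>0$. By Lemmas \ref{push} and \ref{gap}, there exists $a>0$, such that for all coverings and all $n$,
\[
\|Q\|\le\|Q_1\|=e^{-2a}\quad\text{and}\quad|\nu_n|\le Ce^{-2an}.
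\]
The function $m(s):=|\mu_s|$ is analytic and increasing for $s<2a$. Theorem \ref{exact}(i), applied to the identity covering, gives $m(0)=1$. We set
\[
\nu:=\mu_0,\qquad \ell:=m'(0)=\sum_nn|\nu_n|\ge1,\qquad \xi:=\nu/\ell .
\]
Then $\nu$ is a symmetric probability measure with support $\Gamma$, and $0\le A_\nu\le1$ by Lemma \ref{BS}.

\begin{lemma}\label{compare}
There exists $s_0\in(0,a]$, such that for every covering and $0<s\le s_0$, any point of $[0,2\ell s]$ in the spectrum of one of $L_\nu$ and $L_{\mu_s}$ is within $C\omega(s)$ of the spectrum of the other.
\end{lemma}

\begin{proof}
For $0<s\le a$, let $N:=(2/a)\ln(2+1/s)$. Then $\sum_{n>N}e^{sn}|\nu_n|\le Ce^{-aN}\le Cs^2$, and thus $L_{\mu_s}\le e^{sN}L_\nu+Cs^2$. Since $sN=2\omega(s)/(as)$ is bounded, we obtain
\begin{equation}\label{sandwich}
L_\nu+s\le L_{\mu_s}+s\le\Big(1+C\frac{\omega(s)}{s}\Big)(L_\nu+s).
\end{equation}
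Inversion reverses inequalities between positive operators, so
\[
0\le(L_\nu+s)^{-1}-(L_{\mu_s}+s)^{-1}\le C\omega(s)/s^2 .
\]
Hence, for a point $x\le2\ell s$ of one spectrum, there is a point $x'$ of the other with
\[
|(x+s)^{-1}-(x'+s)^{-1}|\le C\omega(s)/s^2 .
\]
As $\omega(s)/s\to0$ for $s\to0$, this forces $x'+s\le2(x+s)$ if $s_0$ is small. Multiplying by $(x+s)(x'+s)\le Cs^2$, we get $|x-x'|\le C\omega(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By Lemma \ref{BS}, a number $s\in[0,a]$ lies in $\sigma(S_2)$ if and only if $m(s)-1\in\sigma(L_{\mu_s})$. This settles the case $s=0$. The bottoms of the spectra of $S_2$ and $L_\xi$ lie in $[0,b+1]$, so for $s\ge s_0$ the claim holds with a large $C$. We may therefore assume that $0<s\le s_0$, and decrease $s_0$ independently of $p$. Note that $m(s)-1=\ell s+O(s^2)$.

If $s\in\sigma(S_2)$, then Lemma \ref{compare}, applied to $m(s)-1$, gives $\dist(\ell s,\sigma(L_\nu))\le C\omega(s)$, as required.

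If $s\in\sigma(L_\xi)$, then the same lemma, applied to $\ell s$, gives
\[
\eta:=\dist(1,\sigma(A_{\mu_s}))=\dist(m(s)-1,\sigma(L_{\mu_s}))\le C\omega(s)<1 .
\]
We may assume that $s\notin\sigma(S_2)$. In the notation of Lemma \ref{BS}, we then have
\[
\frac1\eta\le\|(1-TT^*)^{-1}\|\le\|z-Q\|\,\|(z-P)^{-1}\|\le\frac{2}{\dist(e^{-s},\sigma(P))}.
\]
For small $s_0$, taking logarithms yields $\dist(s,\sigma(S_2))\le4\eta$.

The last assertion follows by applying the first to the smaller of $\delta(p)$ and $\lambda_0(L_\xi)$, since $\omega$ is increasing.
\end{proof}

We record an effective form of \cite[Theorem 1.2]{P1} which involves no auxiliary measure.

\begin{corollary}
Assume that $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$, and let $G\subset\Gamma$ be finite and non-empty. There exists $c>0$, such that every Riemannian covering $p$ of $M_1$ satisfies
\[
\delta(p)\ge c\,h_G(p)^2,\quad\text{where}\quad h_G(p):=\inf_F\max_{g\in G}\frac{\#(F\smallsetminus Fg)}{\#F}
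\]
and $F$ runs over the finite non-empty subsets of the fiber.
\end{corollary}

\begin{proof}
For a unit vector $v\ge0$, integration over the level sets $F=\{v^2>t\}$, $t>0$, gives
\[
h_G(p)\le\sum_{g\in G}\|v^2-R_{g^{-1}}v^2\|_{\ell^1}\le2\sum_{g\in G}\|v-R_{g^{-1}}v\|\le C\la L_\xi v,v\ra^{1/2}.
\]
Moreover, $\lambda_0(L_\xi)\le C\delta(p)$, by Theorem \ref{low} and $\delta(p)\le b$.
\end{proof}

\section{Arbitrary Riemannian coverings}\label{secmain}

In this section, we prove Theorem \ref{main}. Denote by $\mathbf 1$ the unit mass at the neutral element of $\Gamma$. If $\gamma=0$, we may take $\mu=\mathbf 1$. So we assume that $\gamma>0$, and keep the notation of Section \ref{seclow}.

The convolution powers of $\nu$ give the right answer when $\delta(p)$ is small. We correct them by terms which are negligible in that range and dominant outside of it. One of these terms is a multiple of the symmetric measure
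\[
\zeta_t:=\sum_{i=1}^t\ \sum_{n_1+\dots+n_i=t}\nu_{n_1}*\dots*\nu_{n_i},\qquad t\in\mathbb N .
\]
Expanding $P^{t-1}=(Q+UU^*)^{t-1}$ and using \eqref{Anu}, we see that $A_{\zeta_t}=U^*P^{t-1}U$.

\begin{lemma}\label{zeta}
We have $\rho(\zeta_t,p)\le e^{-t\delta(p)}$. Moreover, for any $s\in(0,\gamma)$ there exists $c_s>0$, such that $\rho(\zeta_t,p)\ge c_se^{-t\delta(p)}$ for all $t$ and all coverings with $\delta(p)\le s$.
\end{lemma}

\begin{proof}
The first assertion follows from $\|U\|^2\le\|P\|$. For the second, choose $e^{-\gamma}<r'<r<e^{-s}$. By the Spectral Theorem, $P_1=P'+P''$, where $0\le P'\le r'$ and $P''$ has finite rank. Let $\chi$ be the characteristic function of a compact $K\subset M_1$. Since also $0\le\chi P'\chi\le r'$, for $K$ large we have
\[
\|P_1-\chi P_1\chi\|\le r'+\|P''-\chi P''\chi\|<r .
\]

The operator $PUU^*P$ is induced by an everywhere positive invariant kernel $w$, which does not depend on $p$. Let $E_N$ be the operator induced on $M_1$ by $\kappa_N:=\max\{k-Nw,0\}$. The kernel of $E_N$ is dominated by that of $P_1$, which is bounded on $K\times K$. By dominated convergence, it tends to zero almost everywhere as $N\to\infty$, and $\chi E_N\chi\to0$ in the Hilbert--Schmidt norm. Hence we may fix $N$ with
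\[
\|E_N\|\le\|P_1-\chi P_1\chi\|+\|\chi E_N\chi\|\le r .
\]
Since $k\le\kappa_N+Nw$, Lemma \ref{push} shows that on every covering space,
\begin{equation}\label{observe}
\la Pf,f\ra\le r\|f\|^2+N\|U^*Pf\|^2\quad\text{for all }f\ge0 .
\end{equation}

Now let $z:=e^{-\delta(p)}\in[e^{-s},1]$, and choose unit vectors $f_i\ge0$ with $\la Pf_i,f_i\ra\to z=\|P\|$. Their spectral measures concentrate at $z$, so $\|(P^\theta-z^\theta)f_i\|\to0$ for all $\theta\ge0$. From \eqref{observe}, we get $\liminf\|U^*f_i\|^2\ge(e^{-s}-r)/N=:c_s$. Therefore,
\[
\rho(\zeta_t,p)=\|U^*P^{(t-1)/2}\|^2\ge\liminf_i\|U^*P^{(t-1)/2}f_i\|^2\ge c_sz^{t-1}\ge c_sz^t .\qedhere
\]
\end{proof}

Fix $\ve\in(0,1/2)$. For $j\in\mathbb N$, set $\tau:=\ell j$ and $t:=\lceil(1-\ve)\tau\rceil$. Write $\nu^{*j}=\alpha+\beta$, where
\[
\alpha:=\sum_{n_1+\dots+n_j\ge t}\nu_{n_1}*\dots*\nu_{n_j}
\quad\text{and}\quad
\beta:=\sum_{n_1+\dots+n_j<t}\nu_{n_1}*\dots*\nu_{n_j}.
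\]
Both measures are symmetric, since the index sets are invariant under reversal. The support of $\alpha$ is $\Gamma$.

\begin{lemma}\label{errors}
There exists $c>0$, such that for all large $j$ and all coverings,
\[
\rho(\alpha,p)\le e^{-t\delta(p)},\quad
|\beta|\le e^{-c\tau},\quad
L_\beta\le j^2e^{-c\tau}L_\nu,\quad
L_{\zeta_t}\le t^2L_\nu,\quad
L_\nu\le L_{\nu^{*j}} .
\]
\end{lemma}

\begin{proof}
We have $\alpha\le e^{-t\delta(p)}(\mu_{\delta(p)})^{*j}$, so the first inequality follows from Theorem \ref{exact}(i).

Fix $s>0$ so small that $m(-s)\le e^{-(1-\ve/2)\ell s}$. Then
\[
b_j:=\sum_{n_1+\dots+n_{j-1}<t}|\nu_{n_1}|\cdots|\nu_{n_{j-1}}|\le e^{st}m(-s)^{j-1}\le Ce^{-\ve s\tau/2}.
\]
Clearly $|\beta|\le b_j$. To estimate $L_\beta$, insert \eqref{chain} into \eqref{form}, and in the $i$-th of the resulting $j$ terms, omit $n_i$ from the constraint on the indices. This gives $L_\beta\le j^2b_jL_\nu$. So the second and third inequalities hold with $c:=\ve s/4$.

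Since $0\le A_\nu\le1$, we have $L_\nu\le1-A_\nu^i=L_{\nu^{*i}}\le iL_\nu$ for all $i\ge1$. Together with $\zeta_t\le\sum_{i=1}^t\nu^{*i}$, this yields the last two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma_0:=\min\{\gamma,b\}$ and abbreviate $\delta=\delta(p)$, so that $\bar\delta=\min\{\delta,\gamma_0\}$. Consider
\[
\mu':=\alpha+t^{-3}\zeta_t+e^{-\gamma_0t}\mathbf 1\quad\text{and}\quad\mu:=\mu'/|\mu'| .
\]
We claim that, if $j$ is large, then all coverings satisfy
\begin{equation}\label{goal}
|\ln\rho(\mu,p)+\tau\bar\delta|\le2\ve\tau\bar\delta .
\end{equation}
This suffices, as $\ve$ is arbitrary. All the conditions imposed on $j$ below are independent of $p$.

Since $|\zeta_t|\le1$, we have $|\mu'|\to1$ as $j\to\infty$. So we may assume that $1/2\le|\mu'|\le2$ and $t\le\tau$. From $L_{\mu'}=L_{\nu^{*j}}-L_\beta+t^{-3}L_{\zeta_t}$ and Lemma \ref{errors}, there are $\eta_j\to0$, independent of $p$, such that
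\begin{equation}\label{close}
(1-\eta_j)L_{\nu^{*j}}\le L_\mu\le(1+\eta_j)L_{\nu^{*j}} .
\end{equation}
Set $y:=\rho(\nu^{*j},p)=\rho(\nu,p)^j$. By Theorem \ref{low}, $\rho(\nu,p)=1-\ell\delta+O(\omega(\delta))$. Hence there is a positive $\delta_0<\min\{c/2,(1-\ve)\gamma_0\}$, independent of $j$, such that
\begin{equation}\label{y}
|\ln y+\tau\delta|\le\ve\tau\delta\quad\text{whenever }\delta\le\delta_0 .
\end{equation}
Let $R:=\ve^{-1}\ln6$.

Assume first that $\tau\bar\delta\le R$. For large $j$, this implies $\bar\delta=\delta\le\delta_0$. By \eqref{y}, we have $y\ge e^{-2R}$ and $1-y\le2\tau\delta$. Taking bottoms of spectra in \eqref{close} gives $|\rho(\mu,p)-y|\le\eta_j(1-y)$. For large $j$, it follows that $\rho(\mu,p)\ge e^{-2R}/2$ and
\[
|\ln\rho(\mu,p)-\ln y|\le4e^{2R}\eta_j\tau\delta\le\ve\tau\delta .
\]
Together with \eqref{y}, this proves \eqref{goal}.

Assume now that $\tau\bar\delta>R$, that is, $e^{\ve\tau\bar\delta}>6$. By Lemmas \ref{zeta} and \ref{errors},
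\[
\rho(\mu,p)\le2(2e^{-t\delta}+e^{-t\gamma_0})\le6e^{-t\bar\delta}\le e^{-(1-2\ve)\tau\bar\delta}.
\]
For the lower bound, we use one of the three summands of $\mu'$, according to the size of $\delta$.

If $\delta\le\delta_0$, then for large $j$ we have $|\beta|\le e^{-c\tau}\le e^{-2\delta_0\tau}/2\le y/2$. Hence
\[
\rho(\mu,p)\ge\rho(\alpha,p)/2\ge(y-|\beta|)/2\ge y/4\ge e^{-(1+2\ve)\tau\bar\delta}.
\]

If $\delta_0<\delta\le s:=(1-\ve)\gamma_0$, then Lemma \ref{zeta} gives, for large $j$,
\[
\rho(\mu,p)\ge\tfrac12c_st^{-3}e^{-\tau\delta}\ge e^{-\ve\tau\delta_0}e^{-\tau\delta}\ge e^{-(1+\ve)\tau\bar\delta}.
\]

Finally, if $\delta>(1-\ve)\gamma_0$, then $\bar\delta\ge(1-\ve)\gamma_0>\delta_0$ and $\gamma_0t\le\tau\bar\delta+\gamma_0$. For large $j$, we obtain
\[
\rho(\mu,p)\ge\tfrac12e^{-\gamma_0t}\ge\tfrac12e^{-\gamma_0}e^{-\tau\bar\delta}\ge e^{-(1+\ve)\tau\bar\delta}.
\]
This establishes \eqref{goal} in all cases.
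\end{proof}

\section{Coverings of closed manifolds}\label{secclosed}

Over a closed manifold, the measures constructed above have finite second moment, which leads to two refinements.

\begin{proposition}
If $M_1$ is closed, then Theorem \ref{low} holds with $s^2$ in place of $\omega(s)$, and the estimate of Theorem \ref{main} holds with a finitely supported $\mu$.
\end{proposition}

\begin{proof}
Let $|g|$ be the word length with respect to a finite generating set of $\Gamma$. Since $\nu$ is positive on the generators, \eqref{chain} shows that every finite symmetric measure $\vartheta$ satisfies
\begin{equation}\label{moment}
L_\vartheta\le C\Big(\sum_g|g|^2\vartheta(g)\Big)L_\nu .
\end{equation}
We have the Gaussian bound $k(x,y)\le Ce^{-d(x,y)^2/C}$ of \cite{CLY}, and the volume growth of $\tilde M$ is at most exponential. By Schur's test, $(1+d^2)q$ induces a bounded operator on $M_1$. If $n\ge2$ and $x_1,\dots,x_n\in\tilde M$, with $x_1\in B$ and $x_n\in gB$, then $|g|^2\le Cn\sum_{i<n}(1+d(x_i,x_{i+1})^2)$. Inserting this into the integral defining $\nu_n(g)$, we get
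\[
\sum_g|g|^2\nu_n(g)\le Cn^2\|Q_1\|^{n-2}\le Cn^2e^{-2an}.
\]
By \eqref{moment}, it follows that $L_{\mu_s}-L_\nu=\sum_n(e^{sn}-1)L_{\nu_n}\le CsL_\nu$ for $0<s\le a$. This is \eqref{sandwich} with $s^2$ in place of $\omega(s)$, and the rest of the proof of Theorem \ref{low} is unchanged.

The measure $\mu$ of Section \ref{secmain} is dominated by a finite linear combination of $\mathbf 1$ and convolution powers of $\nu$, so it has finite second moment. Moreover, $L_\nu\le2L_\mu$ by \eqref{close}. Given $\eta>0$, let $\hat\mu$ be obtained from $\mu$ by moving the mass outside a large ball of $\Gamma$ to the neutral element. By \eqref{moment}, we can achieve $(1-\eta)L_\mu\le L_{\hat\mu}\le L_\mu$. Since $\rho(\mu,p)\ge e^{-\gamma_0t}/2$, we obtain
\[
0\le\ln\rho(\hat\mu,p)-\ln\rho(\mu,p)\le\eta\,\frac{1-\rho(\mu,p)}{\rho(\mu,p)}\le2e^{\gamma_0t}\eta\,|\ln\rho(\mu,p)| .
\]
It remains to choose $\eta$ small.
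\end{proof}

\section{Examples}\label{secex}

The first example shows that $\bar\delta$ cannot be replaced by $\delta$ in Theorem \ref{main}, even if $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$.

\begin{example}
Endow the connected sum of three copies of $S^1\times S^2$ with a Riemannian metric, and let $M_1$ be the infinite cyclic covering space that unwinds the first summand. It is a chain of isometric compact pieces $Y_i$, $i\in\mathbb Z$, glued along spheres, and $\Gamma$ is the free product of the free groups $\pi_1(Y_i)$. By \cite{Br1}, the Laplacian on $\tilde M$ has bottom $\Lambda>0$. Choose a non-zero $V\in C_c^\infty(M_1)$ with $-\Lambda/2\le V\le0$. Slowly varying cut-off functions along the chain show that $\lambda_0(S_1)<0=\lambda_0^{\ess}(S_1)$. Set $\gamma:=-\lambda_0(S_1)$. The universal covering $p_\infty$ satisfies $\delta(p_\infty)\ge\gamma+\Lambda/2$.

Let $\Gamma_n$ be the free product of the $\pi_1(Y_i)$ with $|i|\le n$, and $p_n$ the normal covering defined by the retraction $\Gamma\to\Gamma_n$ that kills the other factors. It is trivial over $\bigcup_{i>n}Y_i$, and hence $\delta(p_n)\le\gamma$. The group $\Gamma_n$ acts freely on the fibers of both $p_n$ and $p_\infty$. Therefore, every symmetric probability measure $\mu$ satisfies
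\[
|\rho(\mu,p_n)-\rho(\mu,p_\infty)|\le2\mu(\Gamma\smallsetminus\Gamma_n)\to0 .
\]
Theorem \ref{main} with $\delta$ in place of $\bar\delta$ would thus give $(1-\ve)(\gamma+\Lambda/2)\le(1+\ve)\gamma$, which is false for small $\ve$.
\end{example}

The remaining optimality claims of the Introduction follow from the next example. It is modelled on the non-smooth behavior of twisted eigenvalues in the presence of cusps (cf.\ \cite{Ep}).

\begin{example}
Let $(\Sigma,h)$ be a closed, orientable hyperbolic surface, and consider the complete manifold
\[
M_1:=\R\times\Sigma\times\Sigma\quad\text{with metric}\quad dt^2+e^{-2t}h+e^{2t}h .
\]
Let $\varphi(t)$ be smooth, positive and even, with $\varphi(t)=e^{-|t|/2}$ for $|t|\ge1$, and set $V:=\varphi''/\varphi$. Then $S_1\varphi=0$, and $V=1/4$ for $|t|\ge1$. So $\lambda_0(S_1)=0$ and $\lambda_0^{\ess}(S_1)\ge1/4$.

There are covering spaces $\Sigma'$ of $\Sigma$ whose Laplacian has arbitrarily small bottom $\theta^2>0$. Indeed, cut $\Sigma$ along a non-separating simple closed geodesic, glue $n$ copies in a row, and attach two funnels. The bottom is $O(1/n)$. It is positive, because the area is infinite and the essential spectrum starts at $1/4$. Let $p_1$, $p_1'$ and $p_2$ be the coverings of $M_1$ obtained by replacing the first, the second and both copies of $\Sigma$ by $\Sigma'$, respectively. By symmetry, $\delta(p_1')=\delta(p_1)$. We claim that, with $c:=\|\varphi\|_{L^2(\R)}^{-2}$,
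\begin{equation}\label{expansion}
\delta(p_j)=jc\theta+2j^2c^2\theta^2\ln(1/\theta)+O(\theta^2)\quad\text{as }\theta\to0,\qquad j=1,2 .
\end{equation}

Separating variables, we see that $\delta(p_j)$ is, up to $O(\theta^2)$, the bottom $\lambda\ge0$ of $-\partial_t^2+V+W_j$ on $\R$. Here $W_j=\theta^2e^{2|t|}$ on $\{t>1\}$ if $j=1$, and on $\{|t|>1\}$ if $j=2$, while $W_j=0$ elsewhere. Cutting off $\varphi$ at $|t|=\ln(1/\theta)$ shows that $\lambda=O(\theta)$. In particular, $\lambda$ is an eigenvalue, with a positive eigenfunction $\psi$.

For $t\ge1$, $\psi$ is a multiple of the Bessel function $K_r(\theta e^t)$, where $r=(1/4-\lambda)^{1/2}=1/2-\lambda+O(\theta^2)$. The series expansion of $K_r$ gives, uniformly for $r$ near $1/2$,
\[
-xK_r'(x)/K_r(x)=r+\kappa(r)x^{2r}+O(x^{4r}+x^2)\quad\text{as }x\to0,
\]
where $\kappa$ is smooth and $\kappa(1/2)=1$. At $x=e\theta$, we have $x^{2r}=eE+O(\theta^2)$, with $E:=\theta(1+2\lambda\ln(1/\theta))$. The same applies for $t\le-1$ if $j=2$, whereas $\psi$ is a multiple of $e^{rt}$ there if $j=1$. Hence $f:=\psi/\varphi$ satisfies
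\[
-\frac{f'(1)}{f(1)}=-\lambda+eE+O(\theta^2),\qquad
\frac{f'(-1)}{f(-1)}=-\lambda+(j-1)eE+O(\theta^2).
\]
On $[-1,1]$ we have $-(\varphi^2f')'=\lambda\varphi^2f$. Normalizing $f(1)=1$, we get $f=1+O(\theta)$ on this interval, and integration yields
\[
jE-\frac{2\lambda}{e}=\lambda\int_{-1}^1\varphi^2+O(\theta^2).
\]
Since $\int_{|t|>1}\varphi^2=2/e$, this reads $\lambda=jcE+O(\theta^2)$. Substituting it into the definition of $E$ gives \eqref{expansion}.

Let $\xi$ be any finite symmetric measure on $\Gamma$, and write $\lambda_\xi(p)$ for the bottom of $L_\xi$ on the fiber of $p$. The fiber of $p_2$ is the product of those of $p_1$ and $p_1'$. Testing with products of non-negative unit vectors, and using $1-xy\le(1-x)+(1-y)$ for $x,y\in[0,1]$, we obtain $\lambda_\xi(p_2)\le\lambda_\xi(p_1)+\lambda_\xi(p_1')$. On the other hand, \eqref{expansion} gives
\[
\delta(p_2)-\delta(p_1)-\delta(p_1')=4c^2\theta^2\ln(1/\theta)+O(\theta^2).
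\]
So no $\xi$ satisfies $\lambda_\xi(p)=\delta(p)+o(\omega(\delta(p)))$ as $\delta(p)\to0$. In particular, Theorem \ref{main} fails for $\ve=0$, since otherwise $\xi=\mu/\tau$ would satisfy $\lambda_\xi(p)=\delta(p)+O(\delta(p)^2)$.

Finally, let $\mu$ be a finitely supported symmetric probability measure on $\Gamma$. Its image in the first factor $\pi_1(\Sigma)$ is dominated by a multiple of the measure that Theorem \ref{low} provides for the Laplacian on $\Sigma$. Hence $1-\rho(\mu,p_1)=O(\theta^2)$, while $\delta(p_1)\sim c\theta$. Thus $\mu$ does not satisfy the estimate of Theorem \ref{main} for any $\ve<1$ and $\tau>0$, although $\Gamma$ is finitely presented.
\end{example}

\end{document}
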